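\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage,microtype,url}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gt}{\tilde{G}}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{A short proof of the bounds on the permuted $k$-colorability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In permuted $k$-coloring, every edge of a graph carries a permutation of the $k$ colors, which says what color one endpoint forbids at the other. Dani, Moore and Olson showed that for sparse random graphs with uniformly random permutations, the critical average degree $d_k$, whose existence they conjectured, satisfies
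\[
2k\ln k-\ln k-2-\eps \le d_k \le 2k\ln k-\ln k-1+\eps
\]
for each $\eps>0$ and all large $k$. We give a short proof of both bounds. For the lower bound, one inequality for relative entropy controls all overlaps at once, so we need neither Laplace's method nor a search for critical points. For the upper bound, we count locally minimal colorings with a single balls-and-bins experiment, so we need neither an isoperimetric inequality nor the degree sequence.
\end{abstract}

\section{Introduction}

Let $G(n,m)$ be a uniformly random simple graph with $n$ vertices and $m$ edges. Orient the edges, and label each with an independent, uniformly random permutation of $[k]=\{1,\dots,k\}$, so that an edge becomes a triple $(u,v,\pi)$. A coloring $\sigma$ of the vertices with colors from $[k]$ \emph{satisfies} this edge if $\sigma(v)\ne\pi(\sigma(u))$. It is \emph{proper} if it satisfies every edge, and the graph is \emph{colorable} if it has a proper coloring. The orientation is immaterial, since $\pi^{-1}$ is uniform when $\pi$ is.

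Write $P_n(d)$ for the probability that $G(n,\lfloor dn/2\rfloor)$ is colorable; this is nonincreasing in $d$. Dani, Moore and Olson~\cite{dmo} introduced the model and proposed the following.

\begin{conjecture}[\cite{dmo}]
\label{conj:threshold}
Every $k\ge3$ has a critical degree $d_k$: as $n\to\infty$, $P_n(d)$ tends to $1$ if $d<d_k$ and to $0$ if $d>d_k$.
\end{conjecture}

They also expected $d_k$ to equal the threshold for ordinary $k$-colorability. For the ordinary problem, Achlioptas and Naor~\cite{ach-naor} had proved the lower bound $2(k-1)\ln(k-1)$. Later work raised this to $2k\ln k-\ln k-2\ln2-o_k(1)$~\cite{co-vilenchik} and gave the upper bound $2k\ln k-\ln k-1+o_k(1)$~\cite{covers}, by considerably longer arguments.

The main theorem of~\cite{dmo} places $d_k$ between
\[
d_-=2k\ln k-\ln k-2-\eps
\qquad\text{and}\qquad
d_+=2k\ln k-\ln k-1+\eps \, ,
\]
for any fixed $\eps>0$ and all large $k$. Its unconditional content is that $P_n(d)$ stays bounded away from zero when $d<d_-$, and tends to zero when $d\ge d_+$. We prove these two statements as Theorems~\ref{thm:lower} and~\ref{thm:upper}. As in~\cite{dmo}, Conjecture~\ref{conj:threshold} serves only to restate them as $d_-\le d_k\le d_+$. Applying them with $\eps/2$ makes both inequalities strict. Throughout, we may assume $\eps\le1$.

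We keep the first and second moment framework of~\cite{dmo}, along with two elementary counts of permutations, which we repeat. The rest of the argument is replaced. The only estimate we quote without proof is the Chernoff bound.

Moments are easiest to compute when the edges are independent. Draw an infinite sequence of independent, uniformly random triples $(u,v,\pi)$, allowing $u=v$, and let $\Gt(n,m)$ consist of the first $m$. Call a triple \emph{wasted} if $u=v$ or if the pair $\{u,v\}$ has appeared before. The first $m$ triples that are not wasted form a copy of $G(n,m)$. Whatever the past, the $i$th triple is wasted with probability at most $(n+2i)/n^2$. This has two standard consequences (compare~\cite{ach-naor}). First, if $m=O(n)$ then $\Gt(n,m)$ is simple with probability $\Omega(1)$, and conditioned on this it is distributed as $G(n,m)$. Hence
\begin{equation}
\label{eq:transfer-up}
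\Pr[G(n,m)\text{ is colorable}]\le O(1)\cdot\Pr[\Gt(n,m)\text{ is simple and colorable}] \, .
\end{equation}
Second, if $m'=O(n)$ then the first $m'$ triples include $O(1)$ wasted ones in expectation. If also $m'-m\to\infty$, Markov's inequality gives $G(n,m)\subseteq\Gt(n,m')$ with probability $1-o(1)$. Hence
\begin{equation}
\label{eq:transfer-down}
\Pr[G(n,m)\text{ is colorable}]\ge\Pr[\Gt(n,m')\text{ is colorable}]-o(1) \, .
\end{equation}

Sections~\ref{sec:second} and~\ref{sec:first} contain the probabilistic arguments for the lower and upper bounds. Section~\ref{sec:entropy} proves the entropy inequality behind the lower bound. Each bound also needs one expansion in $1/k$, and these are collected in Section~\ref{sec:calculus}.

\section{The lower bound from two moments}
\label{sec:second}

The second moment is an average over the \emph{overlap} $\zeta$ of two colorings, meaning the fraction of vertices where they agree. In~\cite{dmo} this average is approximated by an integral and estimated by Laplace's method, which requires locating the local maxima of an exponent and comparing their heights. We instead bound the quantity being averaged by a power of $\e^{nD(\zeta)}$, where
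\[
D(\zeta)=\zeta\ln\frac{\zeta}{p}+(1-\zeta)\ln\frac{1-\zeta}{q} \, ,
\qquad p=\frac1k \, ,\quad q=1-\frac1k \, ,
\]
and then integrate a tail bound. The second step is a known device: see~\cite{agrawal} for a sharper bound on these exponential moments, and~\cite{pwb} for a similar use of tail bounds in a second moment argument.

\begin{theorem}
\label{thm:lower}
Fix $\eps>0$ and let $k$ be large enough. If $0<d<d_-$, then $\liminf_{n\to\infty}P_n(d)>0$.
\end{theorem}

\begin{proof}
Choose $\theta$ with $d/d_-<\theta<1$, and let $X$ count the proper colorings of $\Gt(n,m')$, where $m'=\lfloor\theta d_-n/2\rfloor$. A fixed coloring violates a random edge with probability $1/k$, so $\Exp[X]=k^nq^{m'}$.

Now fix colorings $\sigma,\tau$ with overlap $\zeta$. Given $u$ and $v$, both colorings violate $(u,v,\pi)$ with probability $1/k$ if they agree at both $u$ and $v$, with probability $1/(k(k-1))$ if they disagree at both, and with probability $0$ otherwise. So, as in~\cite{dmo}, they both satisfy a random edge with probability
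\[
1-\frac2k+\frac{\zeta^2}{k}+\frac{(1-\zeta)^2}{k(k-1)}
=q^2\left(1+\beta(\zeta-p)^2\right) ,
\qquad\text{where }\beta=\frac{k^2}{(k-1)^3} \, .
\]
For independent uniform $\sigma$ and $\tau$, the distribution of $n\zeta$ is $\Bin(n,p)$. Averaging over this distribution,
\begin{equation}
\label{eq:ratio}
\frac{\Exp[X^2]}{\Exp[X]^2}=\Exp\left[\left(1+\beta(\zeta-p)^2\right)^{m'}\right] .
\end{equation}
We use the following pointwise comparison, proved in Section~\ref{sec:calculus}.

\begin{lemma}
\label{lem:compare}
If $k$ is large enough, then $\frac{d_-}{2}\ln\left(1+\beta(\zeta-p)^2\right)\le D(\zeta)$ for every $\zeta\in[0,1]$.
\end{lemma}

Thus~\eqref{eq:ratio} is at most $\Exp[\e^{\theta nD(\zeta)}]$. The Chernoff bound~\cite{hoeffding} states that $\Pr[\zeta\ge z]\le\e^{-nD(z)}$ for $z\in[p,1]$, and $\Pr[\zeta\le z]\le\e^{-nD(z)}$ for $z\in[0,p]$. Given $s\ge0$, apply it on each side of $p$ to the nearest possible overlap $z$ with $nD(z)>s$, if there is one. This gives $\Pr[nD(\zeta)>s]\le2\e^{-s}$, and so
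\[
\frac{\Exp[X^2]}{\Exp[X]^2}
\le1+\int_0^\infty\theta\e^{\theta s}\Pr[nD(\zeta)>s]\,\mathrm{d}s
\le1+\frac{2\theta}{1-\theta}=\frac{1+\theta}{1-\theta} \, .
\]
By Cauchy--Schwarz, $\Pr[X>0]\ge(1-\theta)/(1+\theta)$. Since $m'-\lfloor dn/2\rfloor\to\infty$, the theorem follows from~\eqref{eq:transfer-down}.
\end{proof}

\section{A first moment bound from local minima}
\label{sec:first}

Applying Markov's inequality to the number of all proper colorings gives only $d_k\le2k\ln k-\ln k$. We gain the additional $1$ by counting fewer colorings.

\begin{theorem}
\label{thm:upper}
Fix $\eps>0$ and let $k$ be large enough. If $d\ge d_+$, then $P_n(d)$ is exponentially small in $n$.
\end{theorem}

Given a coloring $\sigma$, say that the edge $(u,v,\pi)$ \emph{blocks} the two vertex--color pairs
\[
\big(u,\pi^{-1}(\sigma(v))\big)\qquad\text{and}\qquad\big(v,\pi(\sigma(u))\big) \, .
\]
Call $\sigma$ \emph{locally minimal} if it is proper and every pair $(v,j)$ with $j<\sigma(v)$ is blocked by some edge. Let $Y$ be the number of locally minimal colorings of $\Gt(n,m)$. If $\Gt(n,m)$ is simple and colorable, then $Y\ge1$. Indeed, take a proper coloring that minimizes $\sum_v\sigma(v)$. If some $(v,j)$ with $j<\sigma(v)$ were unblocked, giving $v$ the color $j$ would produce a proper coloring with a smaller sum.

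Counting local extrema is an old idea, used for satisfiability in~\cite{dubois-boufkhad,kkks} and for ordinary coloring in~\cite{ach-molloy,kaporis}; the last of these also uses balls and bins. Dani, Moore and Olson mention it as a heuristic reading of their weighted count, but do not use it in their proof. Our point is that the permutations make the direct count very easy, because its first moment bound factors over the vertices.

Fix $\sigma$, and regard the $N=n(k-1)$ pairs $(v,j)$ with $j\ne\sigma(v)$ as bins. The next lemma is a global form of the observation in~\cite{dmo} that the two ends of an edge forbid independent colors.

\begin{lemma}
\label{lem:balls}
Conditioned on $\sigma$ being proper in $\Gt(n,m)$, the $2m$ blocked pairs, listed edge by edge, are independent and uniform among the $N$ bins.
\end{lemma}

\begin{proof}
After conditioning, the edges are independent and uniform among the triples that $\sigma$ satisfies. Each such triple blocks an ordered pair of bins. Conversely, the triple $(u,v,\pi)$ blocks the ordered pair of bins $(u,i),(v,j)$ exactly when $\pi(i)=\sigma(v)$ and $\pi(\sigma(u))=j$. Since $i\ne\sigma(u)$ and $j\ne\sigma(v)$, this holds for exactly $(k-2)!$ permutations, and $\sigma$ satisfies all of the resulting triples. So all $N^2$ ordered pairs of bins are equally likely.
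\end{proof}

We also need a well-known negative correlation property~\cite{dubhashi-ranjan}.

\begin{lemma}
\label{lem:cover}
Throw $2m$ balls independently and uniformly into $N\ge2$ bins, and let $r_n=(1-1/N)^{2m}$. Any $s$ given bins are all occupied with probability at most $(1-r_n)^s$.
\end{lemma}

\begin{proof}
Let $A$ be the event that the first $s-1$ of these bins are occupied, and let $B$ be the event that the last is empty, so $\Pr[B]=r_n$. To sample the experiment conditioned on $B$, throw the balls as usual, and then move each ball in the last bin to a uniformly random other bin. This cannot destroy $A$, so $\Pr[A\mid B]\ge\Pr[A]$. Hence $\Pr[A\setminus B]\le(1-r_n)\Pr[A]$, and induction on $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By monotonicity we may take $d=d_+$ and $m=\lfloor dn/2\rfloor$. A coloring $\sigma$ is proper with probability $(1-1/k)^m$. It is then locally minimal exactly when $\sum_v(\sigma(v)-1)$ given bins are occupied. By Lemmas~\ref{lem:balls} and~\ref{lem:cover},
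\[
\Exp[Y]\le\left(1-\frac1k\right)^{\!m}\sum_{\sigma}\prod_v(1-r_n)^{\sigma(v)-1}
=\left(1-\frac1k\right)^{\!m}\Bigg(\sum_{j=0}^{k-1}(1-r_n)^j\Bigg)^{\!n} .
\]
As $n\to\infty$ we have $r_n\to r=\e^{-d/(k-1)}$. Therefore $\Exp[Y]\le\e^{(f(d)+o(1))n}$, where
\[
f(d)=\frac d2\ln\left(1-\frac1k\right)+\ln\sum_{j=0}^{k-1}(1-r)^j \, .
\]
In Section~\ref{sec:calculus} we check the sign of this exponent.

\begin{lemma}
\label{lem:negative}
If $k$ is large enough, then $f(d_+)<0$.
\end{lemma}

Finally, \eqref{eq:transfer-up} and Markov's inequality give $P_n(d)\le O(1)\cdot\Exp[Y]$.
\end{proof}

Nothing is lost by this shortcut: summing the geometric series shows that $f$ is the exponent obtained in~\cite{dmo}, for every $k$. There is a simple reason. That paper weights each proper coloring by $\prod_v1/c(\sigma,v)$, where $c(\sigma,v)$ is the number of unblocked colors at $v$. This weight is the probability that $\sigma$ is locally minimal when each vertex ranks its colors in an independent random order. On a simple colorable graph every choice of orders has a local minimum, so the weights sum to at least $1$. This is the conclusion for which~\cite{dmo} uses an isoperimetric inequality.

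\section{An entropy inequality}
\label{sec:entropy}

Let $k\ge3$ and put
\[
c=\frac{\ln(q/p)}{q-p}=\frac{\ln(k-1)}{1-2/k} \, .
\]
The inequality $D(\zeta)\ge c(\zeta-p)^2$ is due to Ordentlich and Weinberger~\cite{ow}, and in dual form to Kearns and Saul~\cite{kearns-saul}. It is tight at both $\zeta=p$ and $\zeta=q$. This suits our problem, since the overlaps that compete with $p$ in the second moment lie close to $q$.

However, combining it with $\ln(1+x)\le x$ only reaches the degree $2c/\beta=2(k-1)\ln(k-1)+o_k(1)$, about $\ln k$ short of $d_-$. To close the gap we keep the remainder term, in the form familiar from Hermite interpolation. The sign of a fourth derivative is also used in~\cite{dmo}, to limit the number of local maxima, and Boppana~\cite{boppana} proves a different entropy inequality by counting zeros.

\begin{lemma}
\label{lem:entropy}
For every $\zeta\in[0,1]$,
\[
D(\zeta)\ge(\zeta-p)^2\left(c+\tfrac43(\zeta-q)^2\right) .
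\]
\end{lemma}

\begin{proof}
By continuity we may assume $\zeta\notin\{0,p,q,1\}$. We have
\[
D(p)=D'(p)=0 \, ,\qquad D(q)=(q-p)\ln\frac qp \, ,\qquad D'(q)=2\ln\frac qp \, .
\]
So, for any constant $A$, the function
\[
H(t)=D(t)-c(t-p)^2-A(t-p)^2(t-q)^2
\]
vanishes together with its derivative at $p$ and at $q$. Choose $A$ so that also $H(\zeta)=0$. By Rolle's theorem, $H'$ vanishes in each of the two open intervals between the points $p,q,\zeta$, so it has four distinct zeros in $(0,1)$. Three more applications give $\xi\in(0,1)$ with $H''''(\xi)=0$. Hence
\[
24A=D''''(\xi)=\frac{2}{\xi^3}+\frac{2}{(1-\xi)^3}\ge32 \, .
\]
Thus $A\ge4/3$, and the lemma follows from $H(\zeta)=0$.
\end{proof}

\section{Two short expansions}
\label{sec:calculus}

Write $L=\ln k$. All implied constants in this section are absolute; in particular, they do not depend on $\zeta\in[0,1]$ or on $\eps\in(0,1]$.

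\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Put $w=\zeta-p$, $y=\zeta-q$ and $x=\beta w^2$. Then $|w|,|y|\le1$ and $0\le x=O(1/k)$. Since $\beta\ge1/k$ and $w=y+1-2/k$,
\[
x\ge\frac{w^2}{k}\ge\frac{2w-1}{k}=\frac{1+2y}{k}-\frac4{k^2} \, .
\]
Therefore
\[
\ln(1+x)\le x\left(1-\frac x2+\frac{x^2}3\right)\le\beta w^2\left(1-\frac1{2k}-\frac yk+O(k^{-2})\right) .
\]
Next we have
\[
\frac{d_-}{2k}=L-\frac{L+2+\eps}{2k} \, ,\qquad
k\beta=1+\frac3k+O(k^{-2}) \, ,\qquad
c=L+\frac{2L-1}{k}+O(L/k^2) \, .
\]
Multiplying out, and then using $-yL/k\le y^2+L^2/(4k^2)$, we obtain
\begin{align*}
\frac{d_-}2\ln(1+x)
&\le w^2\left(L+\frac{2L-1}{k}-\frac{\eps}{2k}-\frac{yL}{k}+O(L/k^2)\right)\\
&\le w^2\left(c+y^2-\frac{\eps}{2k}+O(L^2/k^2)\right) .
\end{align*}
For large $k$ this is at most $w^2(c+y^2)$, which is at most $D(\zeta)$ by Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:negative}]
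Since $d_+/(k-1)=2L+O(L/k)$, we have $r=k^{-2}(1+O(L/k))$. Thus $(1-r)^j=1-jr+O(k^{-2})$ for $0\le j<k$, and
\[
\ln\sum_{j=0}^{k-1}(1-r)^j=L+\ln\left(1-\frac{(k-1)r}{2}+O(k^{-2})\right)=L-\frac1{2k}+O(L/k^2) \, .
\]
The other term of $f(d_+)$ is
\[
\frac{d_+}2\ln\left(1-\frac1k\right)
=-\left(L-\frac{L+1-\eps}{2k}\right)\left(1+\frac1{2k}+O(k^{-2})\right)
=-L+\frac{1-\eps}{2k}+O(L/k^2) \, .
\]
Their sum is $-\eps/(2k)+O(L/k^2)$, which is negative once $k$ is large.
\end{proof}

\end{document}
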